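\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Ua}{\mathcal{U}}
\newcommand{\hX}{\widehat{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{range}

\begin{document}

\title{On the Stability and the Explosion of Extended and Ensemble Kalman-Bucy filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extended, unscented and square-root ensemble Kalman-Bucy filters are shown to blow up in finite time on dissipative signals with an energy-conserving quadratic nonlinearity. This happens with an exact model, complete observations and arbitrarily small noise. For complete observations in dimension at least four we prove a dichotomy. If the sensor is isotropic, these filters never explode. For every other sensor there is a signal for which, from any initial condition, they explode with positive probability before any given time, and their time-averaged error tends to infinity almost surely. The same divergence occurs for the forty-dimensional Lorenz-96 model, for an open cone of observation covariances. Catastrophic filter divergence can therefore be a singularity of the filter equations themselves, independent of any numerical scheme. The proofs combine a scaling limit of the coupled mean and Riccati equations with Floquet theory, bifurcation theory and the support theorem.
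\end{abstract}

\section{Introduction}

For linear-Gaussian models, the Kalman-Bucy filter is stable as soon as the model is observable and controllable. Its extended, unscented and ensemble versions are routinely applied to nonlinear signals, for which no such theorem is known. For the dissipative quadratic models of fluid mechanics and weather prediction, even the existence of these filters for all time has remained unsettled for general sensors. Earlier work falls into three groups.

The first group is local. Under observability conditions, the extended Kalman-Bucy filter ({\em abbreviated EKF}) converges when the initial error is small and the noise is absent~\cite{BBJ,BS,Krener}. Krener~\cite{Krener} also gives an example where it fails to converge.

The second group is global, and restricts the sensor or modifies the filter. Del Moral, Kurtzmann and Tugaut~\cite{DKT} prove exponential concentration and stability of the EKF for contractive signals. They assume that the sensor is isotropic, which is condition (S) below, and they point out that the random Riccati equation might otherwise destroy stability. Karvonen, Bonnabel, Moulines and S\"arkk\"a~\cite{KBMS} treat other Gaussian filters under a contraction condition on the error dynamics. For ensemble Kalman-Bucy filters ({\em abbreviated EnKF}), de Wiljes, Reich and Stannat~\cite{dWRS} treat fully observed signals with a globally Lipschitz drift. Kelly, Law and Stuart~\cite{KLS} obtain mean square bounds for dissipative quadratic signals under (S), and report that they could not remove this assumption. In discrete time, Tong, Majda and Kelly~\cite{TMK} prove boundedness when the observed energy is dissipated, and Sanz-Alonso and Waniorek~\cite{SW} prove accuracy of partially observed filters with inflation.

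The third group concerns divergence. Harlim and Majda~\cite{HM} observed that ensemble filters for the Lorenz-96 model can reach machine infinity in finite time, and called this {\em catastrophic filter divergence}. Gottwald and Majda~\cite{GM} traced the blow-up in their experiments to an instability of the numerical integrator. The closest rigorous result is due to Kelly, Majda and Tong~\cite{KMT}. They design a discrete-time map for which a suitably initialized ensemble grows exponentially with large probability. Heavy tails of sample covariances in linear models are discussed in~\cite{BDM}. None of these works exhibits a finite-time singularity of the exact filter equations.

This article proves that such singularities exist, that they are reached from every initial condition, and that they occur for the Lorenz-96 model itself. It also shows that (S) is exactly the condition on a full-rank sensor which rules them out for all dissipative quadratic signals. In particular (S) cannot be replaced by any of the usual observability conditions.

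Sections~\ref{sec-models} and~\ref{sec-statements} contain the models and the results. Section~\ref{sec-cycles} studies the deterministic flow that governs the filters at large amplitude; its proofs are in the appendix. Section~\ref{sec-stoch} deduces the behaviour of the stochastic filters from the periodic orbits of this flow. Sections~\ref{sec-proof1} and~\ref{sec-proof2} construct these orbits.

\subsection{Description of the models}\label{sec-models}

The signal $X_t\in\RR^d$ and the observation $Y_t$ solve
\begin{equation}\label{model}
dX_t=A(X_t)\,dt+R_1^{1/2}dW_t,\qquad dY_t=BX_t\,dt+R_2^{1/2}dV_t,
\end{equation}
where $W,V$ are independent Brownian motions and $R_1,R_2$ are positive definite. A prime denotes transposition, matrices carry the Frobenius norm, and $S:=B'R_2^{-1}B$. The letters $c,C$ in estimates denote positive constants that may change from line to line.

\subsubsection{Dissipative quadratic signal processes}

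A homogeneous quadratic map $Q:\RR^d\to\RR^d$ is {\em conservative} if $\langle x,Q(x)\rangle=0$ for all $x$. We consider drifts
\begin{equation}\label{drift}
A(x)=Q(x)+Lx+f,\qquad Q\mbox{ conservative},\quad L+L'<0,\quad f\in\RR^d.
\end{equation}
This is the finite-dimensional version of the class studied in~\cite{KLS}, and it contains the Galerkin truncations of the Navier-Stokes equations. As in~\cite{DKT} the Jacobian $\partial A$ is Lipschitz, but contraction is weakened to dissipation of energy. The standard test case in data assimilation is the Lorenz-96 model~\cite{LE}, usually with $d=40$, $L=-I$ and constant forcing. Its nonlinearity is
\begin{equation}\label{L96}
Q(x)_j=(x_{j+1}-x_{j-2})\,x_{j-1},\qquad j\in\mathbb{Z}/d\mathbb{Z}.
\end{equation}

\subsubsection{Filters and observability conditions}

Let $Q[P]$ be the mean of $Q$ under a centered law with covariance $P$. It is linear in $P$. Consider
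\begin{equation}\label{EKF}
\begin{aligned}
d\hX_t&=\big(A(\hX_t)+\iota\,Q[P_t]\big)\,dt+P_tB'R_2^{-1}\big(dY_t-B\hX_t\,dt\big),\\
\partial_tP_t&=\partial A(\hX_t)P_t+P_t\,\partial A(\hX_t)'+R_1-P_tSP_t .
\end{aligned}
\end{equation}
For $\iota=0$ this is the EKF. For $\iota=1$ it is the Gaussian assumed density filter. Since $A$ is quadratic, the latter coincides with the unscented Kalman-Bucy filter ({\em abbreviated UKF}); see~\cite{KBMS} for the definitions. By EnKF we mean the square-root filter~\cite{BR,BDM} with $n\geq2$ members,
\begin{equation}\label{EnKF}
d\xi^i_t=A(\xi^i_t)\,dt+R_1^{1/2}dW^i_t+P_tB'R_2^{-1}\Big(dY_t-\tfrac12B(\xi^i_t+\hX_t)\,dt\Big).
\end{equation}
Here the $W^i$ are further independent Brownian motions, $\hX_t=\frac1n\sum_i\xi_t^i$, and $P_t=\frac1{n-1}\sum_i(\xi^i_t-\hX_t)(\xi^i_t-\hX_t)'$.

In all cases we write $Z_t=(\hX_t,P_t)$, and $\zeta\in\,]0,\infty]$ is the explosion time of $Z$. Initial states are deterministic, with $P_0\geq0$. The observability condition of~\cite{DKT,KLS} is
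$$
\mbox{(S)}\qquad\qquad S=\rho\,I\quad\mbox{for some }\rho>0 .
$$
We compare it with the condition that $S$ is invertible, which means that the whole state is observed. Every linearization of (\ref{model}) is then observable and controllable.

\subsection{Statement of the main results}\label{sec-statements}

We say that a filter {\em diverges catastrophically} if, for every initial state of the signal and of the filter,
\begin{align}
&\PP(\zeta\leq t)>0\quad\mbox{for every }t>0,\label{D1}\\
&\lim_{t\to\infty}\frac1t\int_0^{t\wedge\zeta}\|\hX_s-X_s\|\,ds=\infty\quad\mbox{almost surely.}\label{D2}
\end{align}
On the event $\{\zeta<\infty\}$, property (\ref{D2}) says that the integral up to $\zeta$ is infinite. The signal itself has uniformly bounded moments, so even the estimator $0$ has a bounded mean square error.

\begin{theo}\label{th1}
Let $d\geq4$ and let $S$ be invertible.
\begin{enumerate}
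\item[(i)] If (S) holds, then for every drift (\ref{drift}) the EKF, the UKF and the EnKF satisfy $\zeta=\infty$ almost surely. If moreover $\rho\geq\rho_0(Q,L)$, then $\sup_{t\geq0}\EE\|\hX_t-X_t\|^2<\infty$.
\item[(ii)] If (S) fails, there is a conservative $Q$ such that, for all $L,f,R_1$, the EKF, the UKF and the EnKF with any $n\geq2$ diverge catastrophically. The same $Q$ serves for all positive multiples of $S$.
\end{enumerate}
\end{theo}

Part (i) is an energy estimate in the manner of~\cite{KLS}. The substance is part (ii), which applies however close $S$ is to the identity. In the next theorem the signal is prescribed.

\begin{theo}\label{th2}
Let $Q$ be the Lorenz-96 nonlinearity, where $d=40$, or $d$ is sufficiently large and not divisible by $3$. There is a nonempty open cone $\mathcal{S}_d$ of positive definite matrices with the following property. For every $S\in\mathcal{S}_d$ and all $L,f,R_1$, the EKF, the UKF and the EnKF with any $n>2\lfloor d/3\rfloor$ diverge catastrophically.
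\end{theo}

For instance one may take $B=I$ and $R_2=\epsilon^2S^{-1}$ with $S\in\mathcal{S}_d$ and $\epsilon$ arbitrarily small. Neither accurate measurements, nor strong dissipation, nor a large ensemble prevents the divergence. For one particular ensemble size, a single slightly unbalanced difference sensor is enough.

\begin{theo}\label{th3}
Let $Q$ be the Lorenz-96 nonlinearity, where $d\geq4$ is not divisible by $3$, and let $Bx=x_1-(1-\epsilon)x_2$ with $0<|\epsilon|<\epsilon_0(d)$. For all $L,f,R_1,R_2$ and every initial state, the EnKF with $n=2\lfloor d/3\rfloor+1$ satisfies (\ref{D1}), and almost surely $\|X_t\|+\|Z_t\|\to\infty$ as $t\uparrow\zeta$.
\end{theo}

The EnKF with perturbed observations, which is the version in~\cite{KLS}, is treated in Proposition~\ref{prop-PO}. In the situations of Theorems~\ref{th1}(ii) and~\ref{th2}, and for large $n$, its integrated mean square error is infinite on every time interval $[0,t]$.

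The mechanism is as follows. A large estimate comes with a covariance of the same order, and the correction $PS\hX$ is then as large as $Q(\hX)$. Near an unstable steady state of $Q$, the correction holds the estimate back along the unstable directions of the Jacobian. These directions are not tangent to the energy sphere, and the correction supplies energy at a cubic rate. If the estimate is held at a fixed angle, the radial variance grows faster than the estimate and upsets this balance. If the estimate oscillates fast enough, the radial variance stays negligible and the growth continues up to a singularity.

We close with the limits of these results. They give no estimate of the time at which divergence sets in, which may be very long when the noise is small. We prove (\ref{D2}) almost surely, but not that $\zeta<\infty$ almost surely. The matrices that we construct in $\mathcal{S}_d$ are strongly anisotropic, and the regular sparse networks of~\cite{HM,GM} are not covered.

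\section{Stability properties of homogeneous Riccati flows}\label{sec-cycles}

The terms of degree two in the filter equations define the vector field
$$
F(x,P)=\big(Q(x)-PSx,\ \partial Q(x)P+P\,\partial Q(x)'-PSP\big)
$$
on pairs $z=(x,P)$ with $P$ symmetric. For the moment $Q$ need not be conservative. The flow of $F$ is covariant under linear changes of coordinates, with $P$ treated as a covariance and $S$ as a quadratic form.

We use the classical device of rescaling a singularity into a periodic orbit (see~\cite{EF}). Fix a unit vector $u$. On the hyperplane $\Sigma=\{(x,P):\langle u,x\rangle=1\}$ consider the {\em normalized flow}
\begin{equation}\label{norm}
\dot z=F(z)-g(z)\,z,\qquad g(x,P):=\langle u,Q(x)-PSx\rangle .
\end{equation}
Given a solution $z_\tau=(x_\tau,P_\tau)$ and $a_0>0$, set
\begin{equation}\label{clock}
a_\tau=a_0\exp\int_0^\tau g(z_s)\,ds,\qquad t(\tau)=\int_0^\tau a_s^{-1}\,ds .
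\end{equation}
Then $a_\tau z_\tau$ is a trajectory of $F$ in the time variable $t(\tau)$.

Let $U_\tau$ be the fundamental matrix of $\dot v=\partial Q(x_\tau)v$. We have
\begin{equation}\label{adjoint}
\dot\chi=-\partial Q(x_\tau)'\chi\quad\Longrightarrow\quad \partial_\tau(P\chi)=(\partial Q(x_\tau)-PS-g)P\chi .
\end{equation}
Thus the adjoint equation transports $\ker P_\tau$, and $U_\tau$ maps $\ran P_0$ onto $\ran P_\tau$. In particular the manifold $\Sigma_m=\{(x,P)\in\Sigma:P\geq0,\ \mathrm{rank}\,P=m\}$ is invariant.

We shall use the following chart on $\Sigma_m$. Split $\RR^d=E\oplus E^\perp$ with $\dim E=m$, and write
$$
P=G\,\Omega^{-1}G',\qquad G=\begin{pmatrix}I\\ \Theta\end{pmatrix},\qquad \partial Q(x)\,G=\begin{pmatrix}M\\ N\end{pmatrix},
$$
with $\Theta:E\to E^\perp$ and $\Omega>0$ on $E$. By substitution, (\ref{norm}) becomes
\begin{equation}\label{chart}
\dot x=Q(x)-G\Omega^{-1}G'Sx-gx,\qquad \dot\Theta=N-\Theta M,\qquad
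\dot\Omega=-\Omega M-M'\Omega+G'SG+g\Omega .
\end{equation}
Since $\partial Q(x)G=\dot G+GM$, the restriction of $U_\tau$ to $\ran P_0$ is represented by the fundamental matrix of $M$.

For $0<m<d$, an {\em $m$-cycle} of $(Q,S)$ is a $T$-periodic solution of (\ref{norm}), possibly constant, which lies in $\Sigma_m$ and is linearly stable within $\Sigma_m$. Linear stability means that all Floquet multipliers have modulus less than $1$, apart from the simple multiplier $1$ of a nonconstant orbit. We attach two exponents to a cycle:
$$
\gamma:=\frac1T\int_0^Tg(z_\tau)\,d\tau,\qquad
\nu:=\frac1T\log\Big(\mbox{spectral radius of $U_T$ on }\RR^d/\ran P_0\Big).
$$
The cycle is {\em explosive} if $\gamma>0$ and $2\nu<\gamma$.

Linearly stable orbits persist under small perturbations of the vector field, and $\gamma,\nu$ vary continuously. Replacing $(S,P)$ by $(cS,P/c)$ changes neither exponent. Hence, for a given $Q$, {\em the positive definite matrices $S$ that admit an explosive $m$-cycle form an open cone.}

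\begin{lem}\label{lem-cycle}
An explosive cycle $(x_\tau,P_\tau)$ is linearly stable in the whole of $\Sigma$. Assume moreover that $S$ is invertible, let $a_\tau$ be given by (\ref{clock}), and set $D_\tau=\partial Q(x_\tau)-\frac12g(z_\tau)I+L/a_\tau$. Then every solution of
\begin{equation}\label{ricc}
\dot p=D_\tau p+pD_\tau'+R_1/a_\tau^2-pSp
\end{equation}
with $p_0>0$ satisfies $p_\tau-P_\tau\to0$ as $\tau\to\infty$.
\end{lem}

We look for cycles near steady states of a conservative $Q$. Homogeneity and conservation give
\begin{equation}\label{id1}
\partial Q(x)x=2Q(x),\qquad \partial Q(x)'x=-Q(x).
\end{equation}
If $Q(u)=0$ and $J=\partial Q(u)$, it follows by polarization that, for all $y$,
\begin{equation}\label{id2}
Ju=J'u=0,\quad \partial Q(y)u=Jy,\quad \partial Q(y)'u=-(J+J')y,\quad \langle u,Q(y)\rangle=-\langle y,Jy\rangle .
\end{equation}
We call $u$ a {\em saddle of index $m$} if the restriction of $J$ to $u^\perp$ has $m$ eigenvalues with positive real part and none on the imaginary axis. The next theorem computes both exponents of a small cycle. The sensor does not appear in the answer.

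\begin{theo}\label{th-crit}
Let $Q_j\to Q$ be conservative maps vanishing at $u$, and let $u$ be a saddle of index $m$ for $Q$. Let $v\in\CC^d\setminus\{0\}$ satisfy $Jv=\lambda v$ and $J'v=\bar\lambda v$, with $\re\lambda>0$. Suppose that $(Q_j,S_j)$ has an $m$-cycle of period $T_j=2\pi/\omega_j$, where $\omega_j\to\omega>0$, and that along these cycles:
\begin{enumerate}
\item[(a)] $x_\tau=u+\epsilon_j\big(\re(e^{i\omega_j\tau}v)+o(1)\big)$ uniformly in $\tau$, where $0<\epsilon_j\to0$;
\item[(b)] the moduli of the eigenvalues of $U_{T_j}$ on $\ran P_0$ are bounded below by a constant larger than~$1$.
\end{enumerate}
Then
$$
\frac{\gamma_j}{\epsilon_j^2}\longrightarrow\frac{\|v\|^2}{2}\,\re\lambda,\qquad\quad
\frac{\nu_j}{\gamma_j}\longrightarrow2\re\frac{\lambda}{\lambda-i\omega}.
$$
In particular the cycles are explosive for large $j$ if
\begin{equation}\label{crit}
\re\frac{\lambda}{\lambda-i\omega}<\frac14 .
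\end{equation}
\end{theo}

Lemma~\ref{lem-cycle} and Theorem~\ref{th-crit} are proved in the appendix. To see why oscillation is needed, consider a constant cycle with $x\notin\ran P$. By (\ref{id1}) we have $\partial Q(x)x=2\gamma x$ modulo $\ran P$, so $\nu\geq2\gamma$ and the cycle is not explosive.

\section{Stochastic stability and explosion properties}\label{sec-stoch}

\subsection{The signal process and isotropic sensors}

By (\ref{drift}) we have $\langle x,A(x)\rangle\leq C-\alpha\|x\|^2$ for some $\alpha=\alpha(L)>0$. Apply It\^o's formula to $\|X_t\|^4$ and to $(1+\|X_t\|^2)^{1/2}$. The martingale part of the second process has bracket at most $Ct$, hence is $o(t)$ almost surely. This gives
\begin{equation}\label{signal}
\sup_{t\geq0}\EE\|X_t\|^4<\infty,\qquad \limsup_{t\to\infty}\frac1t\int_0^t\|X_s\|\,ds<\infty\quad\mbox{a.s.}
\end{equation}

Before $\zeta$, all three filters satisfy equations of the form
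\begin{equation}\label{semi}
\begin{aligned}
d\hX&=\big[A(\hX)+\iota\,Q[P]+PS(X-\hX)\big]dt+d\Ma^1,\\
dP&=\big[\partial A(\hX)P+P\,\partial A(\hX)'+R_1-PSP+\mathcal{D}\big]dt+d\Ma^2,
\end{aligned}
\end{equation}
where $\iota\in[0,1]$, the $\Ma^i$ are continuous local martingales, and
\begin{equation}\label{semi2}
\|\mathcal{D}\|\leq C\|P\|^{3/2},\qquad \partial_t\tr\langle\Ma^1\rangle\leq\tr(PSP+R_1),\qquad \partial_t\tr\langle\Ma^2\rangle\leq C\|P\| .
\end{equation}
For (\ref{EKF}) this holds with $\mathcal{D}=\Ma^2=0$. For (\ref{EnKF}), write $e^i=\xi^i-\hX$ and $A(\xi^i)=A(\hX)+\partial A(\hX)e^i+Q(e^i)$. It\^o's formula gives (\ref{semi}) with $\iota=1-1/n$ and
$$
\mathcal{D}\,dt+d\Ma^2=\frac1{n-1}\sum_i\big(Q(e^i)\,dt+R_1^{1/2}dW^i\big)(e^i)'+\mbox{transpose}.
$$
The bounds (\ref{semi2}) follow from $\sum_i\|e^i\|^2=(n-1)\tr P$.

\begin{proof}[Proof of Theorem~\ref{th1}(i)]
Let $\mathcal{E}=\|\hX\|^2+2\tr P$. Under (S) we have $\tr(PSP)=\rho\|P\|^2$ and $2\langle\hX,PS(X-\hX)\rangle\leq\frac\rho2\langle X,PX\rangle$. So, with $C_Q$ depending only on $Q$, the drift of $\mathcal{E}$ is at most
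\begin{multline*}
-2\alpha\|\hX\|^2-\rho\|P\|^2+C_Q\|\hX\|\|P\|+C\big(1+\|X\|^2\|P\|+\|P\|^{3/2}\big)\\
\leq\big(C_Q^2/\rho-2\alpha\big)\|\hX\|^2-\tfrac\rho2\|P\|^2+C\big(1+\|X\|^4\big).
\end{multline*}
Localization, (\ref{signal}) and Gronwall's lemma give $\zeta=\infty$. If $\rho\geq C_Q^2/\alpha$, the drift is at most $-c\,\mathcal{E}+C(1+\|X\|^4)$, and $\EE\mathcal{E}_t$ is bounded.
\end{proof}

\subsection{Explosion of the filters}

\begin{theo}\label{th-expl}
Let $A$ satisfy (\ref{drift}).
\begin{enumerate}
\item[(i)] If $S$ is invertible and $(Q,S)$ has an explosive $m$-cycle, then the EKF, the UKF and the EnKF with any $n>m$ diverge catastrophically.
\item[(ii)] If $S\geq0$ and $(Q,S)$ has an $m$-cycle with $\gamma>0$, then from every initial state the EnKF with $n=m+1$ satisfies (\ref{D1}), and almost surely $\|X_t\|+\|Z_t\|\to\infty$ as $t\uparrow\zeta$.
\end{enumerate}
\end{theo}

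\begin{proof}
By the {\em state} we mean the strong Markov process $(X,\hX,P)$ or $(X,\xi^1,\dots,\xi^n)$. Let $\Gamma$ be the orbit of the cycle. Let $\Gamma_\delta$ be its open $\delta$-neighbourhood, taken in $\Sigma$ in case (i) and in $\Sigma_m$ in case (ii). In case (ii) the sample covariance has rank at most $m$, so a normalized value of $Z$ close to $\Gamma$ automatically belongs to $\Sigma_m$.

{\em Step 1: doubling the amplitude.} We use linear stability, which in case (i) comes from Lemma~\ref{lem-cycle}, and $\gamma>0$. There are a multiple $\tau_*$ of $T$ and a small $\delta>0$ such that (\ref{norm}) maps $\Gamma_\delta$ into $\Gamma_{\delta/2}$ in time $\tau_*$, with $\exp\int_0^{\tau_*}g\geq3$. Let $\Phi_s$ be the flow of $F$. By (\ref{clock}), each $z\in\Gamma_\delta$ has a time $s(z)\in[c,C]$ at which
$$
\Phi_{s(z)}(z)=a'z'\quad\mbox{with}\quad a'\geq3,\quad z'\in\Gamma_{\delta/2},
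$$
and these trajectories stay in a fixed bounded set. Define the open set of states
$$
\Ua(a)=\big\{Z=bz\mbox{ and }\|X\|^2<b,\mbox{ for some }b>a\mbox{ and }z\in\Gamma_\delta\big\}.
$$
Start from such a state and put $\widetilde Z_s=Z_{s/b}/b$ for $s\leq s(z)$. Stop if $\|\widetilde Z_s-\Phi_s(z)\|$ reaches $1$ or $\|X_{s/b}\|^2$ reaches $2b$. Until then, (\ref{semi}) and (\ref{semi2}) give
\begin{equation}\label{rescaled}
d\widetilde Z_s=\big[F(\widetilde Z_s)+O(b^{-1/2})\big]ds+d\widetilde\Ma_s,\qquad \partial_s\tr\langle\widetilde\Ma\rangle_s\leq C/b .
\end{equation}
The drift and the bracket rate of $\|X_{s/b}\|^2/b$ are at most $C/b^2$. Fix $\delta'\in\,]0,1[$. By Doob's inequality and Gronwall's lemma, for large $b$ the following holds with probability at least $1-C/b$: no stopping occurs, and $\|\widetilde Z_s-\Phi_s(z)\|\leq\delta'$ for all $s\leq s(z)$. If $\delta'$ was chosen small enough, the state at time $s(z)/b$ then lies in $\Ua(2b)$.

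We iterate with the strong Markov property. The durations and the failure probabilities are bounded by geometric series. Hence, for large $a$,
\begin{equation}\label{trap}
\PP(\zeta\leq C/a)\geq1-C/a\qquad\mbox{from every state in }\Ua(a).
\end{equation}

{\em Step 2: reaching $\Ua(a)$.} We use the support theorem~\cite{SV}, localized by a cut-off. It states that a diffusion with smooth coefficients stays, with positive probability, uniformly close on a compact time interval to any solution of its Stratonovich equation in which the Brownian motions are replaced by piecewise smooth controls. Fix an initial state, $a$, and $t_0>0$. We exhibit a controlled path that enters $\Ua(a)$ before time $t_0$.

For the EnKF, the controls $W,W^1,\dots,W^n$ move the state along any smooth path. Every $(x,P)$ with $P\geq0$ of rank $m<n$ is the mean and covariance of some ensemble. So $\Ua(a)$ is nonempty and can be reached.

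For (\ref{EKF}) there is no Stratonovich correction, and we steer $X$ to $0$ and keep it there. We have $P_t>0$ for $t>0$ because $R_1>0$. Since $S$ is invertible, $P_tB'R_2^{-1/2}$ is then onto. So after an arbitrarily short time $\hX$ can be made to follow any piecewise smooth path, while $P$ solves the Riccati equation along that path. Let $(x_\tau,P_\tau)$ be the cycle. As $\gamma>0$, we can take $a_0$ in (\ref{clock}) so large that $t(\infty)<t_0/2$. We impose $\hX=a_\tau x_\tau$ at time $t_0/2+t(\tau)$. The filter covariance at that time, divided by $a_\tau$, solves (\ref{ricc}). By Lemma~\ref{lem-cycle} the controlled state lies in $\Ua(a)$ for large $\tau$.

Together with (\ref{trap}), this proves (\ref{D1}).

{\em Step 3: transience.} The probability of being in the open set $\Ua(a)$ at a given time, before explosion, is lower semicontinuous in the initial state. By Step 2 and (\ref{trap}), $\PP(\zeta\leq1)$ is therefore bounded below by a positive constant on each compact set of states. By the strong Markov property, the state almost surely does not visit this set at arbitrarily large times. Thus
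\begin{equation}\label{transient}
\|X_t\|+\|Z_t\|\longrightarrow\infty\quad\mbox{as }t\uparrow\zeta,\quad\mbox{almost surely.}
\end{equation}
This completes case (ii).

{\em Step 4: the error.} Let $S$ be invertible, so that $\tr(PSP)\geq c\|P\|^2$. It\^o's formula and (\ref{semi}) give, for $t<\zeta$,
\begin{equation}\label{logP}
\log(1+\tr P_t)+c\int_0^t\|P_s\|\,ds\leq C(1+t)+C\int_0^t\|\hX_s\|\,ds+\Ma_t,\qquad\langle\Ma\rangle_t\leq Ct .
\end{equation}
On $\{\zeta=\infty\}$ we have $\Ma_t=o(t)$, and by (\ref{transient}) the time average of $\|X\|+\|\hX\|+\|P\|$ tends to infinity. By (\ref{signal}) and (\ref{logP}), so does that of $\|\hX\|$, and hence that of $\|\hX-X\|$.

On the event where $\zeta<\infty$ and $\int_0^\zeta\|\hX_s\|ds<\infty$, inequality (\ref{logP}) shows that $\|X\|+\|P\|$ is bounded on $[0,\zeta[$. But as long as $\|X\|+\|P\|\leq R$, the drift of $\|\hX\|^2$ is at most $C_R(1+\|\hX\|^2)$, which excludes explosion. So this event is null, and (\ref{D2}) follows.
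\end{proof}

The EnKF with {\em perturbed observations} is obtained by replacing the last bracket in (\ref{EnKF}) with $dY_t-B\xi^i_tdt-R_2^{1/2}dV^i_t$, where the $V^i$ are further independent Brownian motions.

\begin{prop}\label{prop-PO}
Suppose that $(Q,S)$ has an explosive cycle. For all sufficiently large $n$, every initial state and every $t>0$, the EnKF with perturbed observations satisfies
$\EE\int_0^{t\wedge\zeta}\|\hX_s-X_s\|^2ds=\infty$.
\end{prop}

\begin{proof}
Equations (\ref{semi}) hold with the same drifts. The two bracket rates are now at most $2\tr(PSP+R_1)$ and $\frac4{n-1}\tr(P)\tr(PSP+R_1)$. So (\ref{rescaled}) holds with bracket rate $C(1/b+1/n)$, where $C$ does not depend on $n$. Choose $n$ large, and then $a$ large. Starting from $\Ua(a)$, each doubling succeeds with conditional probability at least $3/4$, and all of them together last less than $t/2$. A successful doubling from amplitude $b$ contributes at least $cb$ to $\int\|\hX_s\|^2ds$. By Step 2, the expectation of this integral is at least $c\,2^k(3/4)^k$ for every $k$. We conclude by (\ref{signal}).
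\end{proof}

\section{Proof of Theorem~\ref{th1}(ii)}\label{sec-proof1}

By Theorem~\ref{th-expl} it suffices to find a conservative $Q$ such that $(Q,S)$ has an explosive $1$-cycle. We obtain it from a Hopf bifurcation.

{\em The model.} Take two unit eigenvectors of $S$ with different eigenvalues, and let $u$ be their normalized sum. Let $e$ be a unit eigenvector orthogonal to both. After scaling $S$ we may assume $Se=e$. Since $d\geq4$, we can complete $(u,e)$ to an orthonormal basis $(u,e,e_1,\dots,e_{d-2})$ such that
$$
Su=s_0u+s_1(e_1+e_2),\qquad s_0,s_1>0 .
$$
Denote the coordinates by $(a,w,c_1,\dots,c_{d-2})$. Define $\ell_1\neq0$ and $\ell_2$ by $4(s_0+s_1\ell_1)=-15$ and $4s_1\ell_2=16$. For parameters $\kappa\geq0$, $\beta>0$ and $\vartheta\in\RR$, let $Q$ have the components
\begin{align*}
Q_a&=-w^2+\kappa c_1^2+\beta c_2^2+\textstyle\sum_{j\geq3}c_j^2, &
Q_w&=(a+\ell_1c_1+\ell_2c_2)\,w,\\
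Q_1&=-\kappa ac_1+\vartheta c_2^2-\ell_1w^2, &
Q_2&=-(\beta a+\vartheta c_1)c_2-\ell_2w^2,
\end{align*}
and $Q_j=-ac_j$ for $j\geq3$. This map is conservative. The matrix $J=\partial Q(u)$ is diagonal, $Je=e$, and $u$ is a saddle of index $1$ when $\kappa>0$.

Use the chart (\ref{chart}) with $E=\RR e$. Write $G=e+\theta$ and $x=we+\widetilde x$, with $\theta,\widetilde x\in e^\perp$, and set
$$
\ell=u+\ell_1e_1+\ell_2e_2,\qquad M=\langle\ell,\widetilde x+w\theta\rangle,\qquad k=\big(w+\langle\theta,S\widetilde x\rangle\big)/\Omega .
$$
The normalized flow on $\Sigma_1$ is
\begin{equation}\label{rank1}
\begin{aligned}
\dot w&=\langle\ell,\widetilde x\rangle w-k-gw, &\qquad \dot\theta&=\partial Q(\widetilde x)\theta-2w\ell-M\theta,\\
\dot{\widetilde x}&=Q(\widetilde x)-w^2\ell-k\theta-g\widetilde x, & \dot\Omega&=(g-2M)\Omega+1+\langle\theta,S\theta\rangle .
\end{aligned}
\end{equation}
It has the equilibrium $(w,\theta,\widetilde x,\Omega)=(0,0,u,\frac12)$, where $g$ vanishes to second order.

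{\em The spectrum.} The linearization $\Aa$ at this point has two diagonal blocks. The block of $(c_1,\dots,c_{d-2},\Omega)$ is triangular, with eigenvalues $-\kappa$, $-\beta$, $-1$ (for each $j\geq3$) and $-2$. The other block consists of $\dot\theta_j=-2\theta_j$ for $j\geq3$, and of
\begin{equation}\label{odd}
\begin{aligned}
\dot w&=w-k=-w-2(s_0\theta_a+s_1\theta_1+s_1\theta_2),&\qquad \dot\theta_a&=-\theta_a-2w,\\
\dot\theta_1&=-(1+\kappa)\theta_1-2\ell_1w,& \dot\theta_2&=-(1+\beta)\theta_2-2\ell_2w .
\end{aligned}
\end{equation}
For $\kappa=0$, the eigenvalues of (\ref{odd}) are the numbers $\sigma-1$, where $\sigma$ runs over the roots of
$$
\sigma^2(\sigma+\beta)\Big(\sigma+\frac{15}{\sigma}-\frac{16}{\sigma+\beta}\Big)=\sigma\,(\sigma^3+\beta\sigma^2-\sigma+15\beta).
$$
At $\beta=1$ the cubic is $(\sigma+3)(\sigma^2-2\sigma+5)$, so the eigenvalues are $-1$, $-4$ and $\pm2i$. At $\sigma=1+2i$,
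\begin{equation}\label{cross}
\frac{d\sigma}{d\beta}=-\frac{\sigma^2+15}{3\sigma^2+2\sigma-1}=\frac{1+7i}{10}.
\end{equation}
So for small $\kappa>0$ a simple pair of eigenvalues crosses the imaginary axis transversally, at $\beta=\beta(\kappa)$ and at the points $\pm i\omega(\kappa)$, while all other eigenvalues have negative real part. Here $\beta(\kappa)\to1$ and $\omega(\kappa)\to2$ as $\kappa\to0$.

{\em The direction of the bifurcation.} Let $\Ba$ and $\mathcal{C}$ be the second and third differentials of the vector field (\ref{rank1}) at the equilibrium, for $\beta=\beta(\kappa)$. Choose $q,p$, continuous in $\kappa$, with $\Aa q=i\omega q$, $p^*\Aa=i\omega p^*$ and $p^*q=1$. The Hopf theorem~\cite[Chapters 3 and 5]{Kuz} states that linearly stable periodic orbits bifurcate, tangentially to the critical eigenspace and with frequencies tending to $\omega$, provided that
$$
l:=\re\,p^*\Big[\mathcal{C}(q,q,\bar q)-2\Ba\big(q,\Aa^{-1}\Ba(q,\bar q)\big)+\Ba\big(\bar q,(2i\omega-\Aa)^{-1}\Ba(q,q)\big)\Big]<0 .
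$$
Fix $\vartheta$ and let $\kappa\to0$. The only unbounded factor is $\Aa^{-1}$. The simple eigenvalue $-\kappa$ of $\Aa$ has the coordinate $c_1$ as left eigenvector. Let $r$ be the right eigenvector with $c_1$-component $1$. Then $\Aa^{-1}h=-\kappa^{-1}h_{c_1}r+O(\|h\|)$, and so
\begin{equation}\label{lyap}
\lim_{\kappa\to0}\kappa\,l=2\,\Ba(q,\bar q)_{c_1}\,\re\,p^*\Ba(q,r),
\end{equation}
with the right side evaluated at $(\kappa,\beta)=(0,1)$. We compute its two factors.

The first is the time average of the quadratic part $-\ell_1w^2-k\theta_1$ of $\dot c_1$ along the solution $qe^{2i\tau}+\bar qe^{-2i\tau}$ of (\ref{odd}). Since $k=w-\dot w$, the average of $k\theta_1$ equals that of $w(\theta_1+\dot\theta_1)=-2\ell_1w^2$. So the first factor is $\ell_1$ times the average of $w^2$. It does not depend on $\vartheta$. It is nonzero, because $w\equiv0$ would force a periodic solution of (\ref{odd}) to vanish.

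For the second factor, note that for $\kappa=0$ there is a curve of equilibria
$$
w=0,\qquad\theta=0,\qquad\widetilde x=u+c_1e_1,\qquad\Omega=1/(2+2\ell_1c_1),
$$
whose tangent at $c_1=0$ is $r$. Thus $p^*\Ba(q,r)$ is the derivative of the critical eigenvalue along this curve. On the curve, $\vartheta$ enters the $(w,\theta)$ block of the linearization only through $\beta+\vartheta c_1$. By (\ref{cross}) the second factor equals $\vartheta/10$ plus a constant.

We can therefore fix $\vartheta$ so that (\ref{lyap}) is negative. We then fix $\kappa>0$ so small that $l<0$ and $\omega^2>3$.

{\em Conclusion.} The bifurcating orbits are $1$-cycles. The $x$-component of $q$ is a nonzero multiple of $e$. So, after a time shift, hypothesis (a) of Theorem~\ref{th-crit} holds as $\beta\to\beta(\kappa)$, with $v=e$ and $\lambda=1$. Hypothesis (b) holds because $M\to1$. Finally $\re\frac1{1-i\omega}=\frac1{1+\omega^2}<\frac14$, which is (\ref{crit}). The cycles are thus explosive for $\beta$ close to $\beta(\kappa)$. \qed

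\section{Proof of Theorems~\ref{th2} and~\ref{th3}}\label{sec-proof2}

Let $Q$ be given by (\ref{L96}). By covariance of the flow we may use the inner product $\frac1d\sum_jx_jy_j$, for which $u=(1,\dots,1)$ is a unit vector. Write $x_j=\sum_k\widehat x_ke^{ij\phi_k}$, where $\phi_k=2\pi k/d$ and $-d/2<k\leq d/2$. Then $\langle u,x\rangle=\widehat x_0$, and
\begin{equation}\label{fourier}
\widehat{Q(x)}_k=\sum_{p+q\equiv k\ (\mathrm{mod}\ d)}e^{-i\phi_p}\lambda(\phi_q)\,\widehat x_p\widehat x_q,\qquad
\lambda(\phi):=e^{i\phi}-e^{-2i\phi}=2ie^{-i\phi/2}\sin\tfrac{3\phi}2 .
\end{equation}
The matrix $J=\partial Q(u)$ is circulant, hence normal, with eigenvalues $\lambda(\phi_k)$. Their real parts $2\sin\frac{\phi_k}2\sin\frac{3\phi_k}2$ are positive for $0<|k|<d/3$ and negative for $|k|>d/3$. When $3$ does not divide $d$, the vector $u$ is therefore a saddle of index $m=2\lfloor d/3\rfloor$.

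\subsection{Proof of Theorem~\ref{th2}}

By Theorem~\ref{th-expl} and the openness property of Section~\ref{sec-cycles}, it suffices to find one positive definite $S$ with an explosive $m$-cycle. Three Fourier modes will produce an oscillation, and the sensor will pass it on to a fourth mode that satisfies (\ref{crit}).

Let $k_0=1$, let $k_1,k_2$ be nearest integers to $d/10$ and $3d/10$, and let $k_3=k_1+k_2$. For the values of $d$ under consideration, $k_0<k_1<k_2<d/3<k_3<d/2$. Put $\lambda_j=\lambda(\phi_{k_j})$. For $d=40$, and also in the limit $d\to\infty$, the angles of $k_1,k_2,k_3$ are $\frac\pi5,\frac{3\pi}5,\frac{4\pi}5$. The corresponding eigenvalues are
\begin{equation}\label{ref}
\lambda_1=\alpha+i\omega_*,\qquad\lambda_2=\alpha-i\omega_*,\qquad\lambda_3=\lambda(\tfrac{4\pi}5),
\end{equation}
where $\alpha=\frac12+i\sin\frac{2\pi}5$, $\omega_*=\sin\frac\pi5>\frac12$ and $\re\lambda_3=-\frac{\sqrt5}2$.

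The oscillation comes from the following system. Its unknowns are $\theta,h\in\CC^2$, $r\in\CC$ and a Hermitian $2\times2$ matrix $H>-I$. We write $(w_1,w_2)=(I+H)^{-1}h$, and $\mu>0$ is a parameter:
\begin{equation}\label{triad}
\begin{gathered}
\dot\theta_1=(\lambda_3-\lambda_1)\theta_1+w_2,\qquad \dot\theta_2=(\lambda_3-\lambda_2)\theta_2+w_1,\qquad \dot r=\lambda_3r-w_1w_2,\\
\dot h_j=-\bar\lambda_jh_j+\bar\theta_j(\mu-r),\qquad \dot H_{jl}=-(\bar\lambda_j+\lambda_l)H_{jl}+\bar\theta_j\theta_l .
\end{gathered}
\end{equation}

\begin{lem}\label{lem-triad}
There is $\mu>0$ such that, for all $(\lambda_1,\lambda_2,\lambda_3)$ in a neighbourhood of the values (\ref{ref}), system (\ref{triad}) has a linearly stable periodic orbit on which $w_1=\sigma e^{i\omega\tau}$, with $\sigma\neq0$, $\omega>1/2$ and period $2\pi/\omega$.
\end{lem}

We first deduce the theorem from this lemma. The dimension $d$ is now fixed.

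{\em Step 1: isolating one interaction.} The coefficient of $\widehat x_{k_1}\widehat x_{k_2}$ in $\widehat{Q(x)}_{k_3}$ is $\kappa=e^{-i\phi_{k_1}}\lambda_2+e^{-i\phi_{k_2}}\lambda_1$. It is nonzero because $|\lambda_1|\neq|\lambda_2|$. For $\eta>0$ introduce the coordinates
$$
\widehat x_0=a,\qquad\widehat x_{k_0}=\eta^8w_0,\qquad\widehat x_{k_1}=\eta^{10}w_1,\qquad\widehat x_{k_2}=\eta^{12}w_2,\qquad\widehat x_{k_3}=\kappa\eta^{22}c,
$$
and scale every other Fourier coefficient by $\eta^{15}$. Let $w=(w_0,w_1,w_2,w_3,\dots)\in\CC^{m/2}$ collect the scaled unstable modes, and let $c_*$ collect the scaled stable modes other than $c$. Let $\Lambda$ and $\Lambda_*$ be the corresponding diagonal matrices of eigenvalues. We regard these spaces as real Euclidean spaces.

Consider a monomial $\widehat x_p\widehat x_q$ in (\ref{fourier}) with $p,q\neq0$. It is $O(\eta^{16})$, so after scaling it carries a positive power of $\eta$ unless $k=\pm k_3$. For $k=\pm k_3$ the same is true unless $|p|,|q|\in\{k_0,k_1,k_2\}$ and they are not both equal to $k_2$. In that case $|p+q|\leq k_3<d/2$, with equality only for $\{p,q\}=\pm\{k_1,k_2\}$. In the new coordinates $Q$ is therefore a polynomial $Q^\eta$ in $\eta$, with
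$$
Q^0(a,w,c,c_*)=\big(0,\ a\Lambda w,\ \lambda_3ac+b(w),\ a\Lambda_*c_*\big),\qquad b(w):=w_1w_2 .
$$

{\em Step 2: the sensor.} Let $\Omega^0$ be the matrix of the quadratic form $\varepsilon|w_0-w_1|^2+\sum_{j\geq1}|w_j|^2$, and put $S^0=\Omega^0\Lambda+\Lambda'\Omega^0$. Then
$$
\tfrac12\langle w,S^0w\rangle=\varepsilon\re(\lambda_0)|w_0-w_1|^2+\varepsilon\re\big[(\lambda_0-\lambda_1)w_1\overline{(w_0-w_1)}\big]+\sum_{j\geq1}\re(\Lambda_{jj})|w_j|^2 .
$$
We fix $\varepsilon>0$ so small that this form is positive definite. In the new coordinates, we take for $S$ the positive definite form
$$
a^2+\langle w,S^0w\rangle+|c-\mu a|^2+\|c_*\|^2 .
$$
Each $\eta>0$ thus gives a positive definite matrix $S_\eta$ in the original coordinates.

{\em Step 3: an $m$-cycle for $\eta=0$.} Use (\ref{chart}) with $E$ the space of $w$, so that $\Theta$ has blocks $\Theta_a,\Theta_c,\Theta_*$. We pass to a decreasing chain of invariant manifolds. The linearization normal to each of them, within the previous one, will be constant and Hurwitz. The variational equation is then block triangular, so a linearly stable orbit of the last manifold is linearly stable in $\Sigma_m$.

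First, $\dot\Theta_a=-\Theta_aM$ with $M=\Lambda+\Lambda w\Theta_a$. So $\{\Theta_a=0\}$ is invariant, with normal linearization $\Theta_a\mapsto-\Theta_a\Lambda$. On this manifold $g=0$, $M=\Lambda$, and $\dot\Theta_*=\Lambda_*\Theta_*-\Theta_*\Lambda$. When also $\Theta_*=0$, we have $\dot c_*=\Lambda_*c_*$. We may thus set $\Theta_a,\Theta_*,c_*$ to zero. There remain
\begin{gather*}
\dot w=\Lambda w-k,\qquad\dot c=\lambda_3c+b(w)-\Theta_ck,\qquad k:=\Omega^{-1}\big(S^0w+\Theta_c'(c-\mu)\big),\\
\dot\Theta_c=\lambda_3\Theta_c-\Theta_c\Lambda+\partial b(w),\qquad\dot\Omega=-\Omega\Lambda-\Lambda'\Omega+S^0+\Theta_c'\Theta_c .
\end{gather*}
Replace $(w,c,\Omega)$ by $h=\Omega w$, $r=c-\Theta_cw$ and $H=\Omega-\Omega^0$. Since $\partial b(w)w=2b(w)$, we get
$$
\dot h=-\Lambda'h+\Theta_c'(\mu-r),\qquad\dot r=\lambda_3r-b(w),\qquad\dot H=-H\Lambda-\Lambda'H+\Theta_c'\Theta_c .
$$
The source term $\partial b(w)$ belongs to the space of maps $v\mapsto\theta_1v_1+\theta_2v_2$, with $\theta\in\CC^2$. This space is invariant under the Hurwitz operator $\Theta_c\mapsto\lambda_3\Theta_c-\Theta_c\Lambda$. So the class of $\Theta_c$ modulo this space solves an autonomous Hurwitz linear equation, and we set it to zero. The same argument then applies to the class of $H$ modulo Hermitian forms in $(v_1,v_2)$, and to the components $h_j$ with $j\neq1,2$. When these vanish, the relation $h=\Omega w$ reads
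$$
w_0=w_1,\qquad(h_1,h_2)=(I+H)(w_1,w_2),\qquad w_j=0\quad(j\geq3),
$$
and the remaining equations are exactly (\ref{triad}). By Lemma~\ref{lem-triad} we obtain an $m$-cycle for $\eta=0$, on which $w_0=\sigma e^{i\omega\tau}$ and $M=\Lambda$.

{\em Step 4: back to Lorenz-96.} The cycle persists for small $\eta>0$, with frequency $\omega_\eta\to\omega$. In the original coordinates it is an $m$-cycle of $(Q,S_\eta)$, and
$$
x_\tau=u+\eta^8\big(\re(e^{i\omega_\eta\tau}v)+o(1)\big),\qquad v_j=2\sigma e^{2\pi ij/d}.
$$
Here $Jv=\lambda_0v$ and $J'v=\bar\lambda_0v$, so hypothesis (a) of Theorem~\ref{th-crit} holds. Hypothesis (b) does not depend on the coordinates, and it holds because $M\to\Lambda$. Finally, $\re\frac{\lambda_0}{\lambda_0-i\omega}$ has the sign of
$$
|\lambda_0|^2-\omega\im\lambda_0=|\lambda_0|\big(2\sin(3\pi/d)-\omega\cos(\pi/d)\big).
$$
For $d\geq40$ we have $2\sin(3\pi/d)<0.48$ and $\omega\cos(\pi/d)>0.49$. So (\ref{crit}) holds, and the cycle is explosive for small $\eta$. \qed

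\begin{proof}[Proof of Lemma~\ref{lem-triad}]
The system commutes with the circle action that multiplies $h_1,w_1,\theta_2$ by $e^{i\phi}$, multiplies $h_2,w_2,\theta_1$ by $e^{-i\phi}$, and multiplies $H_{12}$ by $e^{2i\phi}$. Take first the values (\ref{ref}). In the frame rotating at speed $\omega_*$ we get the same system, with both $\lambda_1$ and $\lambda_2$ replaced by $\alpha$. Put $\beta=\alpha-\lambda_3$, so that $\re\beta>0$.

At the origin, the linearized equations for $r$ and $H$ are decoupled and stable. Those for $(h_1,\bar\theta_1,\bar h_2,\theta_2)$ are complex linear, with characteristic equation
$$
\Pi(s):=(s+\alpha)(s+\bar\alpha)(s+\beta)(s+\bar\beta)=\mu^2 .
$$
Along the imaginary axis the argument of $\Pi$ increases strictly, stays in $]-2\pi,2\pi[$, and vanishes at $0$. So the only possible imaginary root is $s=0$, and it occurs at $\mu_c=|\alpha\beta|$. All roots have negative real part for $\mu=0$, and $\Pi'(0)>0$. Hence at $\mu_c$ one simple root crosses $0$ with positive speed, while the other three have negative real part.

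By the centre manifold theorem with a parameter and a symmetry~\cite[Chapter 2]{HI}, for $\mu$ near $\mu_c$ there is a two-dimensional, rotation-invariant, normally attracting local invariant manifold that contains all small equilibria. In polar coordinates its radial equation is
$$
\dot\varrho=\varrho\,\big[b_1(\mu-\mu_c)+b_2\varrho^2+\mbox{higher order terms}\big],\qquad b_1>0 .
$$
We find the sign of $b_2$ from explicit equilibria. Recall that $\alpha+\bar\alpha=1$. The point
$$
w_j=\sigma,\qquad\theta_j=\sigma/\beta,\qquad r=\sigma^2/\lambda_3,\qquad H_{jl}=|\sigma/\beta|^2,\qquad h_j=(1+2|\sigma/\beta|^2)\,\sigma
$$
with $\sigma\neq0$ is an equilibrium if and only if
$$
\mu\,\frac{\bar\sigma}{\sigma}=\bar\alpha\bar\beta\,\big(1+\varsigma|\sigma|^2\big),\qquad\varsigma:=\frac2{|\beta|^2}+\frac1{\lambda_3\bar\alpha\bar\beta}.
$$
For each small $|\sigma|$ this is solved by choosing $\arg\sigma$ suitably and $\mu=\mu_c\,\big|1+\varsigma|\sigma|^2\big|$. Since $|\alpha|>1$ and $|\lambda_3|>1$,
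$$
|\beta|^2\re\varsigma\geq2-\frac{|\beta|}{|\alpha||\lambda_3|}\geq2-\frac1{|\lambda_3|}-\frac1{|\alpha|}>0 .
$$
On this branch $\mu-\mu_c$ is thus positive and of exact order $\varrho^2$, which forces $b_2<0$. Fix a small $|\sigma|$ and the corresponding $\mu$. The circle of equilibria is then linearly attracting in all normal directions. In the fixed frame it is a linearly stable periodic orbit, with $w_1=\sigma e^{i\omega_*\tau}$.

For nearby $(\lambda_1,\lambda_2,\lambda_3)$ this orbit persists and is locally unique. By uniqueness it is invariant under the circle action. So it is again a group orbit, traversed at a constant speed $\omega$ close to $\omega_*$.
\end{proof}

\subsection{Proof of Theorem~\ref{th3}}

By Theorem~\ref{th-expl}(ii) it suffices to find a constant $m$-cycle with $\gamma>0$. By scaling we may take $S=B'B$. Let $E$ be the unstable subspace of $J$, and $\Lambda$ the restriction of $J$ to $E$.

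First let $\epsilon=0$, so that $Su=0$. The eigenvalues of $\Lambda$ are distinct, because $\im\lambda(\phi)/\re\lambda(\phi)=\cot(\phi/2)$, and $B$ annihilates none of its eigenvectors. So $(\Lambda,B)$ is observable on $E$. With $\Theta=0$, the Lyapunov equation $\Omega\Lambda+\Lambda'\Omega=G'SG$ thus has a solution $\Omega>0$, and $(u,0,\Omega)$ is an equilibrium of (\ref{chart}) at which $PB'\neq0$.

Since $Su=0$, the linearization is block triangular in the order $(x,\Theta,\Omega)$. The first block is $J-PS$ on $u^\perp$. It equals $-\Omega^{-1}\Lambda'\Omega$ on $E$ and induces the stable part of $J$ on $u^\perp/E$. The other blocks are $\Theta\mapsto J\Theta-\Theta\Lambda$ and $\Omega\mapsto-\Omega\Lambda-\Lambda'\Omega$. All three are Hurwitz.

For small $\epsilon$ we therefore have a nearby constant $m$-cycle $(x,P)$, with $\gamma$ close to $0$. The range of $P$ is close to $E$ and is invariant under $\partial Q(x)$. Put $k=PSx$, so that $Q(x)=k+\gamma x$, and choose $v\in\ran P$ with $(\partial Q(x)+\gamma)v=k$. By conservation and (\ref{id1}),
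$$
\gamma\|x\|^2=-\langle x,k\rangle=\langle Q(x)-\gamma x,v\rangle=\big\langle(\partial Q(x)+\gamma)v,v\big\rangle\geq c\,\|v\|^2 .
$$
The last inequality holds for small $\epsilon$ because $J+J'$ is positive definite on $E$. Suppose that $v=0$. Then $k=0$, $\gamma=0$ and $Q(x)=0$. Since $J$ is invertible on $u^\perp$, this forces $x=u$. But then $k=PB'Bu=\epsilon PB'$, which is nonzero for small $\epsilon\neq0$. Hence $\gamma>0$. \qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem-cycle}}

A variation $(\delta x,\delta P)$ in $\Sigma$ is tangent to $\Sigma_m$ if and only if the bilinear form $\delta P$ vanishes on $\ker P\times\ker P$. The variational equation reads
$$
\partial_\tau\delta P=\partial Q(x)\,\delta P+\delta P\,\partial Q(x)'-g\,\delta P+\mbox{terms with a factor $P$ on the left or on the right}.
$$
Let $\chi,\widetilde\chi$ be solutions of the adjoint equation in (\ref{adjoint}) with values in $\ker P_\tau$. Then
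$$
\chi_T'\,\delta P_T\,\widetilde\chi_T=e^{-\gamma T}\,(U_T'\chi_T)'\,\delta P_0\,(U_T'\widetilde\chi_T).
$$
The restriction of $U_T'$ to $\ker P_0$ is dual to the action of $U_T$ on $\RR^d/\ran P_0$. So the multipliers normal to $\Sigma_m$ have modulus at most $e^{(2\nu-\gamma)T}<1$. This proves the first assertion.

Now let $S$ be invertible. Set $K_\tau=\partial Q(x_\tau)-\frac12g(z_\tau)I-P_\tau S$, so that $\dot P=KP+PK'+PSP$. We claim that the periodic equation $\dot v=Kv$ is exponentially stable. Otherwise $\dot\chi=-K'\chi$ has a nonzero complex solution with $\chi_T=\beta\chi_0$ and $|\beta|\leq1$. Since $\partial_\tau(\chi^*P\chi)=\|S^{1/2}P\chi\|^2$, integration over a period gives $P\chi\equiv0$. Then $\dot\chi=-(\partial Q(x)-g/2)'\chi$, and so $U_T'\chi_0=\beta^{-1}e^{\gamma T/2}\chi_0$ with $\chi_0\in\ker P_0$. This contradicts $2\nu<\gamma$.

Let $q$ solve (\ref{ricc}) with $q_{\tau_0}=P_{\tau_0}$. The difference $\Delta=q-P$ satisfies
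$$
\dot\Delta=K\Delta+\Delta K'-\Delta S\Delta+O\big((1+\|\Delta\|)/a_\tau\big).
$$
As $a_\tau\to\infty$, variation of constants shows that $\Delta_\tau\to0$ if $\tau_0$ is large enough. Let $\Psi^p_\tau$ and $\Psi^q_\tau$ be the fundamental matrices of $D-pS$ and $D-qS$, started at $\tau_0$. Since $D-qS-K\to0$, we have $\|\Psi^q_\tau\|\leq Ce^{-c\tau}$. We now use two classical relations for Riccati flows, both checked by differentiation:
$$
p_\tau-q_\tau=\Psi^p_\tau\,(p_{\tau_0}-q_{\tau_0})\,(\Psi^q_\tau)',\qquad\Psi^p_\tau\,p_{\tau_0}\,(\Psi^p_\tau)'\leq p_\tau .
$$
As $p_{\tau_0}>0$ and $q$ is bounded, they give $\|p_\tau-q_\tau\|\leq Ce^{-c\tau}(1+\|p_\tau-q_\tau\|)^{1/2}$. Hence $p_\tau-q_\tau\to0$. \qed

\subsection{Proof of Theorem~\ref{th-crit}}

Write $x_\tau=u+y_\tau$ and $J_j=\partial Q_j(u)$. We omit the index $j$ from the cycle and from $\epsilon,\gamma,\nu,T$. As $j\to\infty$, $U_\tau\to e^{\tau J}$ locally uniformly. The limit of $U_T$ has $m$ eigenvalues outside the unit circle, the simple eigenvalue $1$ with left eigenvector $u$, and all others inside. By (b), the range of $P_0$ carries the first group. So $e^{\nu T}$ is the simple real eigenvalue of $U_T$ near $1$, and its left eigenvector lies in $\ker P_0$ and tends to $u$.

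Transport this eigenvector by the adjoint equation, and normalize it to the form $u+\psi_\tau$ with $\psi_\tau\perp u$. Then $\psi$ is $T$-periodic, $\psi\to0$ uniformly, $P_\tau(u+\psi_\tau)=0$, and
$$
\dot\psi=-\partial Q_j(x)'(u+\psi)+n_\tau(u+\psi),
$$
where $n_\tau$ is a scalar whose time average is $\nu$. Taking the scalar product with $u$ and using (\ref{id2}), we find
\begin{equation}\label{psi}
n_\tau=\langle J_jy,\psi\rangle,\qquad\dot\psi=-J_j'\psi+(J_j+J_j')y+O(\epsilon\|\psi\|).
\end{equation}
On $u^\perp$ the matrices $J_j'$ converge to a matrix with no imaginary eigenvalue. So the operator that maps a periodic source to the periodic solution of $\dot\psi+J_j'\psi=\mbox{source}$ is bounded in the supremum norm, uniformly in $j$. This gives first $\psi=O(\epsilon)$, and then, by (a),
$$
\psi_\tau=\epsilon\left(\re\Big(\frac{2\re\lambda}{\bar\lambda+i\omega}\,e^{i\omega_j\tau}v\Big)+o(1)\right).
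$$
For complex $\alpha,\beta$, the time average of $\langle\re(\alpha e^{i\omega_j\tau}v),\re(\beta e^{i\omega_j\tau}v)\rangle$ is $\frac12\|v\|^2\re(\alpha\bar\beta)$. Averaging $n_\tau$ therefore yields
\begin{equation}\label{nu}
\nu=\epsilon^2\Big(\|v\|^2\,\re\lambda\ \re\frac{\lambda}{\lambda-i\omega}+o(1)\Big).
\end{equation}

Next take the scalar product of $\dot y=Q_j(x)-PS_jx-gx$ with $u+\psi$. The sensor term vanishes. Using $Q_j(x)=J_jy+Q_j(y)$, then (\ref{id2}) and (\ref{psi}), we obtain
\begin{align*}
g\,\big(1+\langle\psi,y\rangle\big)&=-\langle y,J_jy\rangle+\langle\psi,J_jy-\dot y\rangle+O(\epsilon^3)\\
&=\langle y,J_jy\rangle-\partial_\tau\langle\psi,y\rangle+O(\epsilon^3).
\end{align*}
Hence $g=\langle y,J_jy\rangle-\partial_\tau\log(1+\langle\psi,y\rangle)+O(\epsilon^3)$. Averaging over a period gives $\gamma=\epsilon^2\big(\frac12\|v\|^2\re\lambda+o(1)\big)$. Together with (\ref{nu}), this proves the theorem. \qed

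\end{document}
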